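# Optimal error terms for limit heights at torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gualdi and Sombra proved that the height of the intersection of the line $x_0+x_1+x_2=0$ with a torsion translate tends to $2\zeta(3)/3\zeta(2)$ as the strictness degree $\delta$ of the torsion point grows. We show that the exact maximal order of the error is $(\log\log\delta)/\delta$. We also prove the error term $O(\delta^{-1+\varepsilon})$ for every family of cycles parametrized by a torus, including complete intersections in toric varieties. The same method gives the optimal exponent in the Dimitrov–Habegger equidistribution theorem.

## 1. Introduction

The *strictness degree* of a torsion point $\omega\in\mathbb G_m^n(\overline{\mathbb Q})$ is
$$\delta(\omega)=\min\{|a| : a\in\mathbb Z^n\setminus\{0\},\ \omega^a=1\},$$
where $|a|$ is the maximum norm. A sequence of torsion points is strict exactly when $\delta\to\infty$.

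Let $C\subset\mathbb P^2$ be the line $x_0+x_1+x_2=0$ and let $h$ be the Weil height. Gualdi and Sombra [GS1, Theorem 6.1] proved that
$$h(C\cap\omega C)\longrightarrow\eta:=\frac{2\zeta(3)}{3\zeta(2)}\qquad\text{as }\delta(\omega)\to\infty,$$
and asked for a rate. The best previous results are the following.

* Lin [Li, Proposition 1.2] obtained the error term $O(\delta^{-\kappa})$ with $\kappa=1/(2^{61}\cdot5^5)$.
* The limit formula was extended to two hypersurfaces in a toric variety in [GS2]. Destic, Hultberg and Szachniewicz [DHS] treated any number of hypersurfaces, general families of cycles, and points of small height. These theorems give no rate.
* Lin's proof rests on a theorem of Dimitrov and Habegger [DH, Theorem 1.1]. This is Theorem C below with an error $O(\delta^{-\kappa})$, for some $\kappa>0$ depending on $n$ and the number of terms of the polynomial.
* In one variable, the exponent $1-\varepsilon$ is already in [DH], and Masser [Ma] gives height limits with explicit error terms.

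### New results

**Theorem A.** *For torsion points $\omega\in\mathbb G_m^2$ with $\delta=\delta(\omega)\ge3$,*
$$|h(C\cap\omega C)-\eta|\ll\frac{\log\log\delta}{\delta}.$$
*This order is attained with both signs. As $\delta\to\infty$, the quantity $\delta\,(h(C\cap\omega C)-\eta)/\log\log\delta$ has upper limit at least $1/6$ and lower limit at most $-1/6$.*

Let $K$ be a number field, and let $\mathcal X$ be an integral projective flat $\mathcal O_K$-scheme with smooth generic fibre $X$. Call a hermitian line bundle on $\mathcal X$ *Hölder semipositive* if its local weights $-\log\|s\|$ are plurisubharmonic (psh) and Hölder continuous. Examples are Fubini–Study metrics and the canonical metrics of nef toric line bundles. Heights are normalized to be invariant under field extension.

**Theorem B.** *Let $Z\subset\mathbb G_m^n\times X$ be a subvariety of dimension $n+r$ dominating $\mathbb G_m^n$. Let $\overline L_0,\dots,\overline L_r$ be Hölder semipositive. There is $H\in\mathbb R$ such that, for all $\varepsilon>0$ and all torsion points $\omega$ with $\delta(\omega)$ large,*
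$$h_{\overline L_0,\dots,\overline L_r}(Z_\omega)=H+O_\varepsilon(\delta(\omega)^{-1+\varepsilon}).$$

For $r=0$ this covers $h(\Phi(\omega))$ for every rational map $\Phi:\mathbb G_m^n\dashrightarrow\mathbb P^N$ over $\overline{\mathbb Q}$. It also gives a rate in the toric limit formula, which we state in the notation of [GS2].

**Corollary.** *Let $X$ be a smooth projective toric variety of dimension $m$ with split torus $\mathbb T$. Let $f_1,\dots,f_k$ be nonzero Laurent polynomials over $K$, with $2\le k\le m$. Let $\overline D_0,\dots,\overline D_{m-k}$ be semipositive toric metrized divisors induced by Hölder semipositive line bundles on a model of $X$. For torsion points $\omega_1,\dots,\omega_k\in\mathbb T$ with $\delta=\delta(\omega_2/\omega_1,\dots,\omega_k/\omega_1)$ large,*
$$h_{\overline D_0,\dots,\overline D_{m-k}}\big(Z_{\mathbb T}(\omega_1^*f_1,\dots,\omega_k^*f_k)\big)=\sum_v n_v\,\mathrm{MI}\big(\vartheta_{0,v},\dots,\vartheta_{m-k,v},\rho^\vee_{f_1,v},\dots,\rho^\vee_{f_k,v}\big)+O_\varepsilon(\delta^{-1+\varepsilon}).$$

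Here $\vartheta_{i,v}$ are the roof functions, $\rho^\vee_{f_j,v}$ are the duals of the Ronkin functions, and $\mathrm{MI}$ is the mixed integral.

A nonzero Laurent polynomial is *essentially atoral* if the Zariski closure of its zero set in $(S^1)^n$ is a finite union of proper torsion cosets and varieties of codimension at least $2$.

**Theorem C.** *Let $F\in\overline{\mathbb Q}[x_1^{\pm1},\dots,x_n^{\pm1}]$ be essentially atoral. For torsion $\omega$ with $\delta(\omega)$ large, the mean of $\log|F|$ over the Galois conjugates of $\omega$ equals the logarithmic Mahler measure of $F$, up to $O_\varepsilon(\delta(\omega)^{-1+\varepsilon})$.*

By Theorem A, one cannot take $\varepsilon=0$ in Theorem B or the Corollary. The same holds in Theorem C, since $F=x-1$ has mean $(\log p)/(p-1)$ at a point of prime order $p$. We claim no rate for non-torsion points or for merely continuous metrics.

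The main step is Proposition 6. It shows that coprime polynomials are rarely simultaneously small at $\omega$, at all places at once. Its proof combines Schmidt's heights of subspaces with a Szegő-type bound for Toeplitz determinants. The device of absorbing a factor of $\omega$ into the coefficients appears, with a different factorization, in [DH].

### Conventions

We take $\overline{\mathbb Q}\subset\mathbb C$. Throughout, $\omega$ has order $d$ and $\delta=\delta(\omega)$ is large. Constants depend on the fixed data and never on $\omega$. We write $\tilde O(Y)$ for a quantity that is $O_\varepsilon(\delta^\varepsilon Y)$ for every $\varepsilon>0$.

Put $\mathbb S=(S^1)^n$. We write $\int w$ for the Haar mean of $w$ on $\mathbb S$, and $\langle w\rangle_Y$ for its mean on a finite set $Y$. The Galois orbit of $\omega$ over $K$ is $\Gamma_K(\omega)$, and $\Gamma=\Gamma_{\mathbb Q}(\omega)$. The Euclidean norm is $\|\cdot\|$. The functions $\varphi,\mu,\tau,\Lambda$ are the Euler, Möbius, divisor and von Mangoldt functions.

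We use Laurent's theorem [La]: the torsion points of a proper closed subset of $\mathbb G_m^n$ lie in finitely many subgroups $x^b=1$ with $b\ne0$. In particular, a fixed nonzero polynomial does not vanish at $\omega$ when $\delta$ is large.

## 2. Galois orbits

For $a\ne0$ let $q_a$ be the order of $\omega^a$. Then
$$q_a|a|\ge\delta,\qquad |\langle z^a\rangle_{\Gamma_K(\omega)}|\ll1/\varphi(q_a).\tag{1}$$
For the second bound, choose $c$ with $K\cap\mathbb Q^{\rm ab}\subset\mathbb Q(e^{2\pi i/c})$. The $K$-conjugates of $\omega^a$ split into orbits over $\mathbb Q(e^{2\pi i/c})$, each of size at least $\varphi(q_a)/\varphi(c)$. The sum over one orbit factors over the primes dividing $q_a$, and each factor is zero or a root of unity.

**Lemma 1.** *Fix $B$. For $1\le A\le\delta^B$,*
$$\sum_{0<|a|\le A}\frac1{\varphi(q_a)}=\tilde O\big(A/\delta+(A/\delta)^n\big).$$

*Proof.* Since $\varphi(q)\gg q^{1/2}$, the terms with $q_a>\delta^{2nB+2}$ contribute $O(1/\delta)$. Among the other vectors choose a basis $a_1,\dots,a_s$ of their rational span, and let $\Delta$ be a nonzero $s\times s$ minor of this basis. By Cramer's rule each such $a$ satisfies $\Delta a\in\sum\mathbb Za_i$. Hence $q_a$ divides $|\Delta|q_{a_1}\cdots q_{a_s}\le\delta^{O(1)}$. By the divisor bound only $\tilde O(1)$ values $q=q_a$ occur, and each has $q/\varphi(q)=\tilde O(1)$.

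It remains to show that $L_q=\{a:\omega^{qa}=1\}$ has $O(qA/\delta+q(A/\delta)^n)$ nonzero points in $[-A,A]^n$. The map $a\mapsto\omega^a$ is injective on any half-open cube of side $\delta$. Such a cube therefore contains at most $q$ points of $L_q$, which settles the case $A\ge\delta$.

Let $A<\delta$ and suppose that a nonzero point exists. Take a multiple $b$ of it with $2A<|b|\le3A$. The translates of $L_q\cap[-A,A]^n$ by $jb$, for $0\le j\le\delta/A$, are disjoint. They lie in $L_q\cap[-4\delta,4\delta]^n$, which has $O(q)$ points. ∎

**Lemma 2.** *Let $q\ge2$ and $0<\rho\le1$. The mean of $\log^+(\rho/|z-1|)$ over the primitive $q$-th roots of unity is $O_\varepsilon(\rho^{1-\varepsilon})$.*

*Proof.* We have $|e^{2\pi ik/q}-1|\ge|k|/q$ for $|k|\le q/2$, so the mean vanishes unless $q>1/\rho$. At most $x\varphi(q)/q+\tau(q)$ integers in $[1,x]$ are prime to $q$. The mean is therefore at most
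$$\frac2{\varphi(q)}\int_1^{\rho q}\Big(\frac{x\varphi(q)}q+\tau(q)\Big)\frac{dx}x\le2\rho+\frac{2\tau(q)\log q}{\varphi(q)}\ll_\varepsilon\rho^{1-\varepsilon}.\qquad∎$$

**Covering the orbit by cosets.** Write $\omega=\prod_p\omega_{(p)}$ with $\omega_{(p)}$ of $p$-power order. For each $a$ with $0<|a|<\delta$ choose a prime $p$ with $\omega_{(p)}^a\ne1$. Let $\gamma$ be the product of the $\omega_{(p)}$ over the set of chosen primes. Put $\xi=\omega/\gamma$ and $G=\langle\gamma\rangle$.

At most $(2\delta)^n$ primes divide $|G|$, so $|G|/\varphi(|G|)\ll\log\delta$ by Mertens' theorem. Let $\Omega$ be the union of the cosets $\xi'G$ over the conjugates $\xi'$ of $\xi$. As $\xi$ and $\gamma$ have coprime orders, these cosets are disjoint and
$$\Gamma_K(\omega)\subset\Omega,\qquad|\Omega|\ll|\Gamma_K(\omega)|\log\delta.\tag{2}$$

The lattice $L=\{a:\gamma^a=1\}$ has index $|G|$ and no nonzero vector of norm below $\delta$. Fix a reduced basis $a_1,\dots,a_n$ of $L$, so that $\prod|a_i|\ll|G|$. By Cramer's rule the dual basis satisfies
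$$|a_i^*|\ll1/\delta.\tag{3}$$

## 3. Plurisubharmonic test functions

For $D>0$, let $\mathcal L_D$ be the set of psh functions $w\not\equiv-\infty$ on $\mathbb C^n$ with $w(z)\le D\sum_j\log^+|z_j|+O(1)$. They are integrable and bounded above on $\mathbb S$. Write $\hat w(a)$ for their Fourier coefficients. For $R>1$ define the Poisson mean
$$w_R(z)=\sum_a(1-1/R)^{|a_1|+\dots+|a_n|}\,\hat w(a)z^a\qquad(z\in\mathbb S).$$

**Lemma 3.** *Let $w\in\mathcal L_D$. Then:*

*(a) $|\hat w(a)|\le D/|a|$ for $a\ne0$.*

*(b) On $\mathbb S$ we have $w\le w_R+nD/R$ and $w_R\ge\int w-nD\log R$.*

*(c) $\int\exp\big((\int w-w)/2nD\big)\le c_0$, an absolute constant.*

*Proof.* Let $n=1$. Take the Riesz representation of $w$ and reflect the mass outside the unit disc. This gives, for $|z|=1$,
$$w(z)=\textstyle\int w+\int\log|1-y\bar z|\,d\nu(y),$$
where $\nu$ is a positive measure on the closed unit disc. After adding a mass at $0$, its total mass is $D$.

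Expanding the logarithm gives (a). Part (b) follows from $|1-x|\le\frac2{1+r}|1-rx|$ and $|1-rx|\ge1-r$, valid for $|x|\le1$ and $r=1-1/R$. Part (c) follows from Jensen's inequality, with $c_0=\sup_y\int|1-y\bar z|^{-1/2}$.

For general $n$, apply these facts to one-variable slices. For (a), integrate first in a variable with $|a_j|=|a|$. For (b), iterate: the one-variable Poisson and mean operators are positive, commute and preserve constants. For (c), let $E_j$ be the mean in $z_j$. Write $\int w-w=\sum_jE_1\cdots E_{j-1}(E_jw-w)$ and use the convexity of $\exp$. ∎

From now on $R=\delta/\log^2\delta$ and $w^\sharp=w_R+nD/R$.

**Lemma 4.** *The following hold uniformly for $w\in\mathcal L_D$ and $z\in\mathbb S$.*

*(a) $w^\sharp\ge w$ and $w^\sharp\ge\int w-nD\log\delta$ on $\mathbb S$.*

*(b) The means of $w^\sharp$ on $zG$ and on $\Gamma_K(\omega)$ are $\int w+\tilde O(1/\delta)$.*

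*(c) For fixed $B$, there is $z'\in\mathbb S$ with $\|z'-z\|\le\delta^{-B}$ and $\langle w\rangle_{z'G}\ge\int w-O((\log\delta)/\delta)$.*

*Proof.* Part (a) is Lemma 3(b).

For (b), the frequencies $|a|\ge\delta$ contribute $O(\sum_{k\ge\delta}k^{n-1}e^{-k/R})=O(1/\delta)$. Those with $0<|a|<\delta$ have mean zero on $zG$. On $\Gamma_K(\omega)$ they contribute $\tilde O(1/\delta)$, by (1), Lemma 3(a) and Lemma 1 applied to dyadic ranges.

For (c), the map $x\mapsto y=(x^{a_1},\dots,x^{a_n})$ is a covering of $(\mathbb C^\times)^n$ with kernel $G$, and it preserves the Haar measure of $\mathbb S$. So $\langle w\rangle_{xG}=v(y)$ with $v$ psh. Since $(\log|x_j|)_j=\sum_i\log|y_i|\,a_i^*$, (3) gives
$$v(y)\le D'\sum_i\big|\log|y_i|\big|+O(1)\qquad\text{with }D'\ll1/\delta.$$
Hence $v+D'\sum_i\log|y_i|$ extends to an element of $\mathcal L_{2D'}$, equal to $v$ on $\mathbb S$. By Lemma 3(c), the set of $x\in\mathbb S$ with $\langle w\rangle_{xG}<\int w-4nD't$ has measure at most $c_0e^{-t}$. If $t$ is a large multiple of $\log\delta$, this set contains no ball of radius $\delta^{-B}$. ∎

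Call $u\in\mathcal L_D$ *tame* if there are a nonzero polynomial $Q$ and a constant $B$ such that, for $0<\lambda\le1/2$ and $z,z'\in\mathbb S$,
$$|Q(z)|\ge\lambda,\quad\|z-z'\|\le\lambda^B\quad\Longrightarrow\quad|u(z)-u(z')|\le B\lambda.$$
For instance, $\log|F|$ is tame for every nonzero polynomial $F$.

**Proposition 5.** *If $u$ is tame and $B_1$ is a sufficiently large constant, then*
$$\langle\max(u,-B_1\log\delta)\rangle_{\Gamma_K(\omega)}=\textstyle\int u+\tilde O(1/\delta).$$

*Proof.* Enlarge $D$ so that $\log|Q|\in\mathcal L_D$. Suppose that $w\in\mathcal L_D$ satisfies
$$\langle w\rangle_{zG}\ge\textstyle\int w-\tilde O(1/\delta)\quad\text{uniformly for }z\in\mathbb S.\tag{4}$$
By Lemma 4(b), the nonnegative function $w^\sharp-w$ then has mean $\tilde O(1/\delta)$ on every coset of $G$. By (2) the same holds on $\Gamma_K(\omega)$. Hence $\langle w\rangle_{\Gamma_K(\omega)}=\int w+\tilde O(1/\delta)$.

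First take $\lambda=\delta^{-nD-1}$ and $w=\log\max(|Q|,\lambda)$. This function is $O(1/\lambda)$-Lipschitz on $\mathbb S$, so Lemma 4(c) gives (4). Where $|Q|<\lambda$, Lemma 4(a) gives $w^\sharp-w\ge\int\log|Q|+\log\delta\ge1$. So in every coset the proportion of points with $|Q|<\lambda$ is $\tilde O(1/\delta)$.

Now take $w=\max(u,-B_1\log\delta)$, which is $O(\log\delta)$ on $\mathbb S$. Given $z$, choose $z'$ within $\lambda^B$ of $z$ by Lemma 4(c). For $g\in G$, the difference $w(zg)-w(z'g)$ is $O(\lambda)$ if $|Q(zg)|\ge\lambda$, and $O(\log\delta)$ otherwise. This proves (4) for $w$. Finally, Lemma 3(c) gives $0\le\int w-\int u\ll1/\delta$ when $B_1\ge2nD$. ∎

## 4. Coprime polynomials at torsion points

**Proposition 6.** *Let $P=(P_0,\dots,P_N)$ be polynomials with greatest common divisor $1$ in $\mathbb Z[x_1,\dots,x_n]$, of degree at most $D$ in each variable. Then*
$$\Big\langle\log^+\frac{\delta^{-nD}}{\|P\|}\Big\rangle_\Gamma=\tilde O(1/\delta),\qquad\frac{\log\#\big(\mathbb Z[\omega]/(P(\omega))\big)}{\varphi(d)}=\tilde O(1/\delta).$$

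*Proof.* Put $u=\log\|P\|\in\mathcal L_D$ and $m=\int u\ge0$. Let $k=\mathbb Q(\xi)$, with ring of integers $\mathcal O=\mathbb Z[\xi]$. Let $A=\mathbb Z^n/L$ be the character group of $G$, and put $P'(x)=P(\xi x)$.

For a nonzero vector $v$ over $k$ put
$$h_2(v)=\frac1{[k:\mathbb Q]}\Big(\sum_{\sigma:k\to\mathbb C}\log\|\sigma v\|-\log\mathrm N(v)\Big),$$
where $\mathrm N(v)$ is the norm of the fractional ideal generated by the coordinates. Deleting coordinates does not increase $h_2$, as long as the vector stays nonzero. The height of a subspace $V$ is that of its Plücker vector.

If $E$ is a coordinate hyperplane not containing $V$, the Plücker coordinates of $V\cap E$ are, up to sign, among those of $V$. By induction,
$$h_2(V\cap E)\le h_2(V)\quad\text{for every coordinate subspace }E.\tag{5}$$
We estimate in two ways the height of $V=k[A]\cdot P'\subset k[A]^{N+1}$ in the monomial basis.

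*Step 1: a lower bound.* Let $\Pi=\{y\in\mathbb R^n:0\le a_i^*\cdot y<1\text{ for all }i\}$. Its integer points represent $A$. Put
$$\Pi_1=\{y:y+[0,D]^n\subset\Pi\},\qquad S=\{a\in\mathbb Z^n:a+\operatorname{supp}P_i\subset\Pi_1\text{ for all }i\}.$$
By (3), for a suitable constant $c$, the cubes $a+[0,1)^n$ with $a\in S$ cover the set where $c/\delta\le a_i^*\cdot y\le1-c/\delta$ for all $i$. Thus $s:=|S|\ge|G|(1-O(1/\delta))$.

Let $E$ be the coordinate subspace of tuples supported in $\Pi_1$. We claim that the vectors $x^aP'$, $a\in S$, form a basis of $V\cap E$. They clearly lie in it and are independent.

Conversely, let $(Q_i)\in V\cap E$. The Laurent polynomials $P_i'Q_j-P_j'Q_i$ are supported in $\Pi$ and vanish in $k[A]$, so they are zero. By coprimality $Q_i=fP_i'$ for a Laurent polynomial $f$. Newton polytopes add under multiplication and $\Pi_1$ is convex, so $f$ is supported in $S$. This proves the claim.

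These basis vectors remain independent modulo every prime of $\mathcal O$, because $P'$ has nonzero reduction and a Laurent polynomial ring over a field is a domain. Their Plücker coordinates therefore generate the unit ideal.

At an embedding $\sigma$, put $\psi(z)=\|P(\sigma(\xi)z)\|^2$. The squared norm of the Plücker vector is the Gram determinant
$$\det\Big(\int z^{a-b}\psi\Big)_{a,b\in S}=\frac1{s!}\int_{\mathbb S^s}\big|\det(z_j^a)_{j,a}\big|^2\prod_{j=1}^s\psi(z_j)\ \ge\ e^{2ms}.$$
The equality is Andréief's identity. The inequality is Jensen's, since $|\det(z_j^a)|^2/s!$ is a probability density whose marginals are Haar measure. By (5),
$$h_2(V)\ge ms,\qquad\dim V\ge s.\tag{6}$$

*Step 2: an upper bound.* Let $M$ be the matrix with rows $x^bP'$, $b\in A$. Let $\Delta$ be the vector of all its minors of size $\dim V$. A Plücker vector of $V$ is a subvector of $\Delta$, so $h_2(V)\le h_2(\Delta)$.

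The Fourier transform on $A$ shows that the singular values of $\sigma M$ are $\|P(\sigma(\xi)g)\|$, $g\in G$. By Cauchy–Binet, $\|\sigma\Delta\|$ is the product of the nonzero ones.

After reindexing rows and columns by $a\mapsto-a$, the matrix $M$ represents the map $\mathcal O[A]^{N+1}\to\mathcal O[A]$ given by $(f_i)\mapsto\sum f_iP_i'$. By the theory of elementary divisors, $\mathrm N(\Delta)=|T|$, where $T$ is the torsion submodule of the cokernel $\mathcal O[A]/(P')$.

Let $\Omega'$ be the subset of $\Omega$ where $P\neq0$. As $|\Omega|=[k:\mathbb Q]\,|G|$, the two inequalities in (6) give
$$\sum_{z\in\Omega'}u(z)-\log|T|\ge|\Omega|\big(m-O(1/\delta)\big),\qquad|\Omega\setminus\Omega'|\ll|\Omega|/\delta.$$
The second of these and Lemma 4(a),(b) give $\sum_{\Omega'}u^\sharp\le|\Omega|(m+\tilde O(1/\delta))$. Subtracting and using (2), we obtain
$$\sum_{z\in\Omega'}(u^\sharp-u)(z)+\log|T|=\tilde O(\varphi(d)/\delta).\tag{7}$$
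Every term on the left is nonnegative. We have $\Gamma\subset\Omega'$, and $u^\sharp-u\ge\log^+(\delta^{-nD}/\|P\|)$ by Lemma 4(a). This proves the first assertion.

*Step 3: the finite places.* By Laurent's theorem, a fixed product $J=\prod_j(x^{b_j}-1)$, with all $b_j\neq0$, vanishes at every torsion zero of $P$. Identify $\mathbb C[A]$ with the functions on $G$. The ideal $(P')$ then consists of all functions vanishing at the zeros of $P'$ in $G$, so it contains $J(\xi x)$. Hence multiplication by $J(\xi x)$ sends $\mathcal O[A]/(P')$ into $T$.

The substitution $x\mapsto\gamma$ maps $\mathcal O[A]/(P')$ onto the finite ring $\mathcal R=\mathbb Z[\omega]/(P(\omega))$. Therefore
$$|\mathcal R|=|J(\omega)\mathcal R|\cdot|\mathcal R/J(\omega)\mathcal R|\le|T|\cdot|\mathrm N_{\mathbb Q(\omega)/\mathbb Q}J(\omega)|.$$
The logarithm of the last factor is $\varphi(d)\sum_j\Lambda(q_{b_j})/\varphi(q_{b_j})$. This is $\tilde O(\varphi(d)/\delta)$ by (1), and (7) finishes the proof. ∎

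**Proposition 7.** *Let $u$ be tame and let $P$ be as in Proposition 6. Let $J$ be a finite product of binomials $x^{b_j}-1$ with $b_j\ne0$. Suppose that $u\ge B\log(\|P\|\,|J|)-O(1)$ on $\mathbb S$ for some $B>0$. Then*
$$\langle u\rangle_{\Gamma_K(\omega)}=\textstyle\int u+\tilde O(1/\delta).$$

*Proof.* For $B_1$ large,
$$0\le\max(u,-B_1\log\delta)-u\le B\log^+\frac{\delta^{-nD}}{\|P\|}+B\sum_j\log^+\frac{\delta^{-1}}{|z^{b_j}-1|}.$$
The right side has mean $\tilde O(1/\delta)$ on $\Gamma$, by Proposition 6 and Lemma 2. The same holds on $\Gamma_K(\omega)$, as $|\Gamma|\le[K:\mathbb Q]\,|\Gamma_K(\omega)|$. Now apply Proposition 5. ∎

**Proof of Theorem C.** Multiplying by a monomial, assume that $F$ is a polynomial. Its zero set in $\mathbb S$ is defined over the real algebraic numbers, so its Zariski closure is defined over $\overline{\mathbb Q}$. The components of codimension at least $2$, together with their conjugates, lie in the zero set of a tuple $P$ as in Proposition 6. The other components lie in the zero set of some $J$. Łojasiewicz's inequality [BCR, §2.6] gives $|F|\gg(\|P\|\,|J|)^B$ on $\mathbb S$. Apply Proposition 7 to $\log|F|$. ∎

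**Lemma 8.** *Let $P$ be a tuple in $K[x]$ with no nonconstant common factor. Let $\mathfrak c$ be the fractional ideal generated by its coefficients.*

*(a) There is a tuple $\tilde P$ as in Proposition 6 such that $\|\sigma P\|\gg\|\tilde P\|$ on $\mathbb S$ for all $\sigma:K\to\mathbb C$.*

*(b) With the first norm taken in $K(\omega)$,*
$$\frac{\log\mathrm N(P(\omega))}{[K(\omega):\mathbb Q]}=\frac{\log\mathrm N\mathfrak c}{[K:\mathbb Q]}+\tilde O(1/\delta).$$

*Proof.* Let $\tilde P$ be the tuple of coefficients, with respect to new variables $y_i$, of
$$(\mathrm N\mathfrak c)^{-1}\prod_\sigma\sum_iy_i\,(\sigma P_i)(x).$$
By Gauss's lemma this polynomial has coprime integer coefficients. No nonconstant polynomial in $x$ divides any of its factors. So $\tilde P$ is as in Proposition 6. Part (a) holds because each factor has bounded coefficients for $x\in\mathbb S$.

By Gauss's lemma again, in a large number field, the ideal $(\tilde P(\omega))$ is the product of the integral ideals $((\sigma P)(\omega))\,\sigma(\mathfrak c)^{-1}$. Thus $(P(\omega))\mathfrak c^{-1}$ is integral and divides $(\tilde P(\omega))$. Proposition 6 gives (b). ∎

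## 5. Proof of Theorem B

*Reduction.* Each $\overline L_i$ is a difference of two very ample Hölder semipositive bundles. By multilinearity and polarization we may assume that all the $\overline L_i$ equal one such bundle $\overline L$. Use it to embed $\mathcal X$ in a projective space over $\mathcal O_K$.

Let $F(t;y)$ be the Chow form of the generic fibre of $Z$. Here $t\in\mathbb G_m^n$, and $y=(y_0,\dots,y_r)$ is a tuple of linear forms. Normalize $F$ so that its coefficients form a tuple $P(t)$ in $K[t]$ with no nonconstant common factor.

Choose a dense open set $U=\{Q\ne0\}\subset\mathbb G_m^n$ on which $F(t;\cdot)$ is the Chow form of $Z_t$, and over which a projective resolution $Y$ of $Z$ is smooth. We take $Q$ divisible by a nonzero $P_i$. For $\delta$ large, $\omega\in U$.

Fix an embedding $\sigma:K\to\mathbb C$, which we mostly omit from the notation. Write the metric of $\overline L$ as $e^{-g}\|\cdot\|_{\rm FS}$. Let $\theta_0$ be the Fubini–Study form and let $\theta_g=\theta_0+dd^cg\ge0$. For $t\in U(\mathbb C)$ put
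$$I(t)=\int\log|F(t;y)|\,dy,\qquad\mathcal E_g(t)=\sum_{j=0}^r\int_{Z_t}g\,\theta_g^j\wedge\theta_0^{r-j},\qquad u_\sigma=I+\mathcal E_g.$$
Here $dy$ is the invariant probability measure on a product of unit spheres. The Chow form formula for heights [BGS, §4.3] and the change-of-metric formula give
$$h_{\overline L}(Z_\omega)=\frac1{[K:\mathbb Q]}\sum_\sigma\langle u_\sigma\rangle_{\Gamma_{\sigma K}(\omega_\sigma)}-\frac{\log\mathrm N(P(\omega))}{[K(\omega):\mathbb Q]}+\text{const},\tag{8}$$
where $\omega_\sigma$ is the image of $\omega$ under an extension of $\sigma$. The change-of-metric formula also gives
$$|\mathcal E_g-\mathcal E_{g'}|\le(r+1)\deg(Z_t)\sup|g-g'|\qquad\text{whenever }\theta_g,\theta_{g'}\ge0.\tag{9}$$

By (8), Proposition 7 and Lemma 8, it suffices to show that $u_\sigma$ extends to a tame function with $u_\sigma=\log\|P\|+O(1)$.

*The term $I$.* For forms $F$ of fixed multidegree and coefficient norm $1$, the integral $\int|F|^{-c}dy$ is uniformly bounded for some $0<c\le1$. This is a case of Skoda's uniform integrability theorem. Since
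$$\log|F'|-\log|F|\le c^{-1}|F'-F|^c|F|^{-c},$$
the function $F\mapsto\int\log|F|\,dy$ is Hölder continuous on such forms. Thus $I-\log\|P\|$ is a bounded Hölder function of $P/\|P\|$. As $\|P\|\gg|Q|$ on $\mathbb S$, the function $I$ satisfies the estimate in the definition of tameness. Together with (9) for $g'=0$, we also get $u_\sigma=\log\|P\|+O(1)$.

*Smoothing $g$.* For $0<\lambda\le1/2$ there is a smooth function $g_\lambda$ with
$$\theta_{g_\lambda}\ge0,\qquad|g-g_\lambda|\ll\lambda,\qquad\|g_\lambda\|_{C^3}\ll\lambda^{-O(1)}.$$
This is Richberg's construction [De, §I.5.E], which we recall in order to track the constants.

Take finitely many charts with $\theta_0=dd^c\phi_i$. Take cutoffs $0\le\chi_i\le1$, compactly supported in them, such that the sets $\{\chi_i=1\}$ cover $X(\mathbb C)$. Convolve $g+\phi_i$ at scale $\lambda^{O(1)}$ and subtract $\phi_i$. Since $g$ is Hölder, this gives smooth functions $g_i$ near $\operatorname{supp}\chi_i$ with $\theta_{g_i}\ge0$ and $|g_i-g|\le\lambda$.

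The regularized maximum, of width $\lambda$, of the functions $g_i+5\lambda\chi_i$ is globally defined and smooth, because the $i$-th term is inactive where $\chi_i=0$. Its $dd^c$ is at least $-(1+c\lambda)\theta_0$ for some constant $c$. Dividing by $1+c\lambda$ gives $g_\lambda$.

*Plurisubharmonicity.* Let $\pi:Y|_U\to U$ be the projection. The Poincaré–Lelong and Crofton formulas give $dd^cI=\pi_*\theta_0^{r+1}$. Fibre integration commutes with $dd^c$, so
$$dd^c\mathcal E_{g_\lambda}=\pi_*(\theta_{g_\lambda}^{r+1}-\theta_0^{r+1}).$$
Hence $I+\mathcal E_{g_\lambda}$ is psh on $U(\mathbb C)$. By (9), so is the uniform limit $u_\sigma$. Since $u_\sigma=\log\|P\|+O(1)$, it extends to an element of some $\mathcal L_D$ satisfying the same estimate.

*Tameness.* We have $\mathcal E_{g_\lambda}(t)=\int_{Y_t}\alpha_\lambda$, where $\alpha_\lambda$ is a form on $X(\mathbb C)$ of $C^1$-norm $\ll\lambda^{-O(1)}$. Embed $Y|_U$ in $U\times X\times\mathbb P^{M}$ with the product metric. The fibres $Y_t$ have constant volume.

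Lift the unit tangent vectors at $t$ to vectors orthogonal to $Y_t$. The largest norm of such a lift is a continuous semialgebraic function of $t\in U(\mathbb C)$. By Łojasiewicz's inequality it is $\ll|Q(t)|^{-O(1)}$ on $\mathbb S\cap U$. Cartan's formula then bounds the gradient of $\mathcal E_{g_\lambda}$ on $\mathbb S\cap U$ by a constant times $(\lambda|Q(t)|)^{-O(1)}$.

Let $|Q(z)|\ge\lambda$ and $\|z-z'\|\le\lambda^B$, with $B$ large. Then $|Q|\ge\lambda/2$ on the shortest path from $z$ to $z'$ in $\mathbb S$. The gradient bound and (9) give $|\mathcal E_g(z)-\mathcal E_g(z')|\ll\lambda$. So $u_\sigma$ is tame. ∎

**Proof of the Corollary.** Toric heights are invariant under torsion translations, so we may take $\omega_1=1$. Consider the cycle on $\mathbb T^{k-1}\times\mathbb T$ cut out by $f_1(x),f_2(t_2x),\dots,f_k(t_kx)$. Apply Theorem B to the closures in $\mathbb T^{k-1}\times X$ of its dominant components. Over a dense open set their fibres, counted with multiplicity, add up to the closure of the cycle in the statement. This gives the formula with some constant main term. Passing to the limit along a strict sequence in $\mathbb T^k$, [DHS, Theorem 1.1] identifies that constant as the stated sum of mixed integrals. ∎

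## 6. Proof of Theorem A

Identify $\mathbb S$ with $(\mathbb R/\mathbb Z)^2$ and put
$$\ell(s)=\log|2\sin\pi s|,\qquad f(x)=\max\big(\ell(x_1),\ell(x_2),\ell(x_1-x_2)\big).$$
By [GS1, Lemma 2.3, Corollary 3.4 and Proposition 5.1],
$$h(C\cap\omega C)=\langle f\rangle_\Gamma-\Lambda(d)/\varphi(d),\qquad\textstyle\int f=\eta.\tag{10}$$
The map $a\mapsto\omega^a$ is injective on $\{0,\dots,\delta-1\}^2$. So $d\ge\delta^2$ and $\Lambda(d)/\varphi(d)=\tilde O(\delta^{-2})$.

### Fourier coefficients

For $0<\rho\le1/2$ let $f_\rho=\max(f,\log\rho)$. This function is $O(1/\rho)$-Lipschitz, and $\int(f_\rho-f)\ll\rho^2$.

For fixed $x_2$, the derivative $\partial_1f_\rho$ has a bounded number of monotone pieces and is $O(1/\max(\rho,|\sin\pi x_2|))$. Its total variation therefore satisfies the same bound. Integrate by parts twice in $x_1$, then integrate over $x_2$. Doing the same with the variables exchanged, we get for $b\ne0$
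$$\hat f_\rho(b)\ll\frac{\log(1/\rho)}{|b|^2},\qquad\hat f(b)\ll\frac{\log(2|b|)}{|b|^2}.\tag{11}$$
The second bound follows from the first with $\rho=1/(2|b|)$.

Call a function of $k\ge1$ *admissible* if it depends only on $\gcd(k,6)$.

**Lemma 9.** *For $a\in\mathbb Z^2\setminus\{0\}$ and $k\ge1$,*
$$\hat f(ka)=\frac{\alpha_a\log k+\beta_a(k)}{k^2}+O\Big(\frac1{|a|\,k^{13/6}}\Big),$$
*where $\beta_a$ is admissible and $\alpha_a,\beta_a(k)\ll1/|a|$. The implied constants are absolute, and $\alpha_{(1,0)}=-1/(2\pi^2)$.*

*Proof.* The points $x_0=0,x_1,x_2$ cut the circle into three arcs. The longest chord between them joins the ends of the longest arc. If that arc has length $1-s$, then $0\le s\le2/3$ and $f=\ell(s)$. The third point $x_j$ lies within
$$W(s)=\min(s/2,\,1-3s/2)$$
of the midpoint of the complementary arc.

Put $b_0=-b_1-b_2$ and $\{i,j,l\}=\{0,1,2\}$. Summing over the two orientations gives $\hat f(b)=I_0+I_1+I_2$, where
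$$I_j=2\int_0^{2/3}\ell(s)\cos\big(\pi(b_i-b_l)s\big)\int_{-W(s)}^{W(s)}\cos(2\pi b_jw)\,dw\,ds.$$
Define
$$S(m)=\int_0^{1/2}\!\ell(s)\sin2\pi ms\,ds,\quad T(m)=\int_{1/2}^{2/3}\!\ell(s)\sin2\pi ms\,ds,\quad V(m)=4\int_0^{2/3}\!\ell(s)W(s)\cos2\pi ms\,ds.$$
If $b_j=0$ then $I_j=V(b_i)$. Otherwise the product-to-sum formula gives
$$I_j=-\frac{S(b_i)+S(b_l)+T(b_j-b_i)+T(b_j-b_l)}{\pi b_j}.$$

The function $\ell(s)-\log s$ is smooth on $[0,2/3]$, and $\int_0^y(1-\cos t)\,dt/t=\log y+\text{const}+O(1/y)$. Integration by parts therefore gives, for $m\ge1$,
$$S(m)=\frac{-\log m+p_1(m)}{2\pi m}+O(m^{-2}),\qquad T(m)=\frac{p_2(m)}m+O(m^{-2}).$$
The functions $p_1,p_2$ are admissible, because the boundary terms involve only $\cos\pi m$ and $\cos(4\pi m/3)$.

Next, $V(m)=-\frac2{\pi m}\int_0^{2/3}(\ell W)'\sin2\pi ms\,ds$. The function $(\ell W)'-\ell/2$ is smooth on $[0,1/2]$ and on $[1/2,2/3]$. Hence
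$$V(m)=\frac{\log m+p_3(m)}{2\pi^2m^2}+O(m^{-3})$$
with $p_3$ admissible.

As $S,T$ are odd and $V$ is even, this proves the stated expansion with remainder $O(k^{-3})$, uniformly in $a$. In particular,
$$\hat f(k,0)=V(k)+\frac2{\pi k}\big(S(k)-T(k)-T(2k)\big),$$
which gives $\alpha_{(1,0)}=\frac1{2\pi^2}-\frac1{\pi^2}$.

To gain decay in $a$, compare the expansion with (11). Letting $k\to\infty$ gives $\alpha_a\ll|a|^{-2}$. Taking $k\asymp|a|^2$ in each class modulo $6$ gives $\beta_a\ll|a|^{-2}\log(2|a|)$. By (11) again, the remainder is then also $O((k|a|)^{-7/4})$. Finally,
$$\min\big(k^{-3},(k|a|)^{-7/4}\big)\le k^{-1}(k|a|)^{-7/6}.\qquad∎$$

Let $c_q(k)=\sum_{e\mid\gcd(q,k)}e\,\mu(q/e)$ be the Ramanujan sum, and put
$$E(a,q)=\frac2{\varphi(q)}\sum_{k\ge1}\hat f(ka)\,c_q(k).$$

**Lemma 10.** *If $q^*$ is the product of the primes dividing $q$, then*
$$E(a,q)=-\frac{\pi^2}3\,\alpha_a\,\mu(q^*)\frac{q^*}{q^2}\sum_{p\mid q}\frac{\log p}{p-1}+O\Big(\frac1{|a|\varphi(q)}\Big).$$

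*Proof.* By Lemma 9,
$$\frac{\varphi(q)}2E(a,q)=\sum_{e\mid q}\mu(q/e)\,e\sum_{j\ge1}\hat f(eja)=\sum_{e\mid q}\mu(q/e)\frac{\zeta(2)\alpha_a\log e+\beta'(e)}e+O(1/|a|),$$
where $\beta'(e)=\sum_j(\alpha_a\log j+\beta_a(ej))/j^2$. This function is admissible and $O(1/|a|)$. Put
$$\mathcal D_q(s)=\sum_{e\mid q}\mu(q/e)e^{-s}=\mu(q^*)(q^*/q)^s\prod_{p\mid q}(1-p^{-s}).$$

Let $q_1$ be the largest divisor of $q$ prime to $6$. The sum involving $\beta'$ is $\mathcal D_{q_1}(1)$ times a sum of at most four terms of size $O(1/|a|)$. As $|\mathcal D_{q_1}(1)|\le1$, it is $O(1/|a|)$. For the other sum,
$$\sum_{e\mid q}\mu(q/e)\frac{\log e}e=-\mathcal D_q'(1)=\mu(q^*)\frac{q^*}q\,\frac{\varphi(q)}q\Big(\log\frac q{q^*}-\sum_{p\mid q}\frac{\log p}{p-1}\Big).$$
Since $(q^*/q)\log(q/q^*)\le1$, the lemma follows. ∎

### The second-order term

Put $X=\delta^{1/100}$. Let $\mathcal A$ be the set of primitive vectors $a$, up to sign, with $|a|\le X$ and $q_a\le\delta X^4$.

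**Proposition 11.** *For $\delta$ large, $\mathcal A$ has at most two elements, and*
$$h(C\cap\omega C)=\eta+\sum_{a\in\mathcal A}E(a,q_a)+\tilde O(\delta^{-1-1/100}).$$

*Proof.* Let $a,b\in\mathcal A$ be distinct. The numbers $\omega^{ia+jb}$ with $0\le i,j<\delta/2X$ are distinct, so $\operatorname{lcm}(q_a,q_b)\ge\delta^2/4X^2$. Hence $\gcd(q_a,q_b)\le4X^{10}$.

Suppose that $c$ is a third element, and put $\Delta=|\det(a,b)|\le2X^2$. Then $q_c$ divides $\Delta q_aq_b$, so
$$q_c\le\Delta\gcd(q_c,q_a)\gcd(q_c,q_b)\le32X^{22}.$$
This contradicts $q_c\ge\delta/X=X^{99}$.

Now take $\rho=\delta^{-2}$. We have $0\le f_\rho-f\le\log^+(\rho/|z_1-1|)$, so Lemma 2 gives $\langle f\rangle_\Gamma=\langle f_\rho\rangle_\Gamma+\tilde O(\delta^{-2})$. Replace $f_\rho$ by its product Fejér mean of order $\delta^5$, at a uniform cost $\tilde O(\delta^{-3})$.

By (1), (11) and Lemma 1 on dyadic ranges, the frequencies $X<|b|\le\delta^5$ contribute $\tilde O(1/(\delta X))$. For $|b|\le X$, the coefficient of the Fejér mean is $\hat f(b)+O(\delta^{-4})$. With (10) we obtain
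$$h(C\cap\omega C)=\eta+\sum_{0<|b|\le X}\hat f(b)\langle z^b\rangle_\Gamma+\tilde O(1/(\delta X)).$$

Write $b=ka$ with $a$ primitive. If $a\notin\mathcal A$, then $q_b\ge q_a/X>\delta X^3$. There are $O(X^2)$ such terms, and they contribute $\tilde O(1/(\delta X))$.

If $a\in\mathcal A$ and $q=q_a$, then $\langle z^{ka}\rangle_\Gamma=c_q(k)/\varphi(q)$. As $f$ is even, these terms form the part $k|a|\le X$ of the series $E(a,q)$. By (11), the rest of that series is at most
$$\frac2{\varphi(q)}\sum_{e\mid q}e\sum_{j>X/(e|a|)}|\hat f(eja)|\ll_\varepsilon\frac{\tau(q)X^{-1+\varepsilon}}{|a|\varphi(q)}.$$
This is $\tilde O(1/(\delta X))$ by (1). ∎

### Conclusion

For $a\in\mathcal A$ and $q=q_a$ we have $|a|q\ge\delta$ and $\delta^{1/2}\le q\le\delta^2$. Both $q/\varphi(q)$ and $\sum_{p\mid q}(\log p)/(p-1)$ are $O(\log\log q)$. Lemma 10 therefore gives
$$E(a,q)\ll\frac{\log\log q}{|a|\,q}\ll\frac{\log\log\delta}\delta.$$
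Proposition 11 now proves the upper bound for large $\delta$. For bounded $\delta\ge3$ it follows from $0\le h(C\cap\omega C)\le\log2$.

For sharpness, fix $0<\kappa<1$ and let $y\to\infty$. Let $q$ be the product of the primes in $(y^\kappa,y]$, omitting the largest one if necessary so that $\mu(q)$ has a prescribed sign. The estimates of Chebyshev and Mertens give
$$q/\varphi(q)=O_\kappa(1),\qquad\sum_{p\mid q}\frac{\log p}{p-1}=(1-\kappa+o(1))\log\log q.$$

Take $\omega=(\omega_1,\omega_2)$ with $\omega_1$ of order $q$ and $\omega_2$ of prime order greater than $q^2$. Then $\delta=q$ and $\mathcal A=\{(1,0)\}$. By Proposition 11, Lemma 10 and the value of $\alpha_{(1,0)}$,
$$h(C\cap\omega C)-\eta=\Big(\frac{\mu(q)(1-\kappa)}6+o(1)\Big)\frac{\log\log\delta}\delta.$$
Since $\kappa$ can be taken arbitrarily small, Theorem A follows. ∎
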